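\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\w}{\mathbf{w}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Quantum Schubert calculus and the Gaudin model]{Quantum Schubert calculus, the Gaudin model and positive GKM conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flag variety $G/B$ carries two families of structure constants. The Gromov-Witten invariants govern Peterson's algebra, and the Euler characteristics of triple intersections of Schubert cells govern the stable basis of Maulik and Okounkov. In every Lie type, we realise both as coefficients of one family of Laurent polynomials $Z(w_1,w_2,w_3)$, which count states of the classical Gaudin model. Our main theorem is that these polynomials satisfy a positive form of the Goresky-Kottwitz-MacPherson conditions of the Langlands dual flag variety: multiplying one index by any reflection leaves some of the terms unchanged and shifts all the others by one coroot. It follows that the absolute values of the stable basis constants are monotone in the Bruhat order. We also obtain a Weyl denominator identity, a quantum to classical formula in low degree and, in type $A$, explicit determinantal equations for all these numbers.
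\end{abstract}

\maketitle

\section{Introduction}

The quantum cohomology of a flag variety can be approached from two sides. Peterson identified it with a localisation of the homology of the affine Grassmannian; see \cite{LS}. Maulik and Okounkov \cite{MO} work on the cotangent bundle, where the stable envelopes produce solutions of the Yang-Baxter equation. Gorbounov and Korff \cite{GK} compared the two pictures for Grassmannians by means of a lattice model, and they raised the problem of treating other flag varieties and other Lie types.\smallskip

In this paper we compare the two sides at the level of their non-equivariant structure constants. On Peterson's side these are the three-point Gromov-Witten invariants of $G/B$, which contain those of every $G/P$ \cite{Woodward}. On the other side, the stable envelopes restrict, after normalisation, to the Segre-Schwartz-MacPherson classes of the Schubert cells \cite{AMSS}. The structure constants of these classes are the Euler characteristics of triple intersections of cells. Their signs were conjectured by Knutson and Zinn-Justin \cite{KZJ} and determined by Sch\"urmann, Simpson and Wang \cite{SSW}.\smallskip

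We shall place both families in one array of non-negative integers, indexed by three Weyl group elements and a point of the permutohedron. The Euler characteristics sit at the vertices of the permutohedron, and the Gromov-Witten invariants sit on the hyperplane where the expected dimension is zero. Our main result describes how the array changes along an arbitrary edge of the Bruhat graph.\smallskip

The outstanding problem in this area is to find a positive counting rule for the Gromov-Witten invariants. For the classical constants in type $A$ there are now the formulae of Spink and Tewari \cite{ST} and of Lam \cite{Lam}, and Hodges and Yin \cite{HY} have proved membership in $\#\mathrm{P}$. \emph{We do not solve the quantum problem.} The objects we count are solutions of polynomial equations, and what we prove are identities and inequalities between their numbers.

\subsection{Overview of the main results}

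Let $G$ be a simple complex group of adjoint type and rank $r$, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. Write $\g,\h$ for the Lie algebras of $G,T$, and $\rho^\vee$ for the half sum of the positive coroots. Set $X=G/B$ and $N=\dim X$. Degrees of curves in $X$ are elements $d$ of the coroot lattice $Q^\vee$, and $|d|$ denotes the height. A reference flag $F=gB^-\in X^-:=G/B^-$ defines the Schubert cells $\Omega_w(F)=gB^-wB/B$, of codimension $\ell(w)$. Their closures represent the Schubert classes $\sigma_w$. For $\w=(w_1,w_2,w_3)\in W^3$ the expected dimension is
\begin{equation*}
e(\w,d)=N+2|d|-\ell(w_1)-\ell(w_2)-\ell(w_3).
\end{equation*}

\subsubsection{States of the Gaudin model}

Fix distinct points $z_1,z_2,z_3\in\C$ and very general flags $F_1,F_2,F_3$. A \emph{Lax matrix} is a polynomial $L(z)$ of degree at most one with values in $\g$. We call $L$ a \emph{state} if it has the same invariants as a given $\h$-valued polynomial $\lambda(z)$, and if each $L(z_p)$ preserves $F_p$ with its eigenvalues in the order $w_p$. The flag of eigenvectors of a state is a rational curve in $X$. Let $C_d(\w)$ be the number of states for which this curve has degree $d$; precise definitions are given in Section~\ref{sec:ham}. We form the partition function
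\begin{equation}
Z(\w)=\sum_{d\in Q^\vee}C_d(\w)\,t^{\rho^\vee-d}, \label{Z}
\end{equation}
an element of the group ring of the coweight lattice.

\begin{theorem}\label{thm:constants}
The number $C_d(\w)$ vanishes if $e(\w,d)<0$. Moreover:
\begin{itemize}
\item[(i)] if $e(\w,d)=0$, then $C_d(\w)$ is the Gromov-Witten invariant $\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_d$;
\item[(ii)] $C_0(\w)=(-1)^{e(\w,0)}\chi(\w)$, where $\chi(\w)$ is the topological Euler characteristic of $\Omega_{w_1}(F_1)\cap\Omega_{w_2}(F_2)\cap\Omega_{w_3}(F_3)$.
\end{itemize}
\end{theorem}

\subsubsection{Positive GKM conditions}

The second part of the next theorem is the main result of the paper.

\begin{theorem}\label{thm:main}
Let $\w\in W^3$.
\begin{itemize}
\item[(i)] For all $v\in W$ we have $Z(w_1v,w_2v,w_3v)=v^{-1}Z(w_1,w_2,w_3)$.
\item[(ii)] Let $\alpha$ be any root such that $w_1\alpha>0$. There are Laurent polynomials $Z_0,Z_1$ with non-negative integer coefficients such that
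\begin{equation}
Z(w_1,w_2,w_3)=Z_0+Z_1,\qquad Z(w_1s_\alpha,w_2,w_3)=Z_0+t^{-\alpha^\vee}Z_1. \label{transport}
\end{equation}
The same holds for the second and the third index.
\end{itemize}
\end{theorem}

In particular, the difference of the two partition functions in (\ref{transport}) is divisible by $1-t^{-\alpha^\vee}$. These divisibility conditions are the $K$-theoretic form of the GKM conditions \cite{GKM,KK} for the flag variety of the Langlands dual group, with the quantum parameters in the place of the equivariant ones. The theorem says in addition that the quotient is non-negative and is bounded, coefficient by coefficient, by $Z(\w)$.

\subsubsection{Consequences}

The first consequence includes a purely topological statement.

\begin{corollary}[Bruhat monotonicity]\label{cor:mono}
If $w_p\le w_p'$ in the Bruhat order for $p=1,2,3$, then
\begin{equation*}
|\chi(\w)|\ \ge\ |\chi(\w')|.
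\end{equation*}
More generally, $\sum_{d\in D}C_d(\w)\ge\sum_{d\in D}C_d(\w')$ for every set $D\subset Q^\vee$ which is closed under subtracting positive coroots.
\end{corollary}

\begin{corollary}[Weyl denominator]\label{cor:denominator}
The exponents of $Z(\w)$ lie in the convex hull of $W\rho^\vee$, and
\begin{equation*}
\sum_{w\in W}(-1)^{\ell(w)}Z(w,w_2,w_3)=\delta_{w_3,w_0w_2}\;t^{\rho^\vee}\prod_{\alpha>0}(1-t^{-\alpha^\vee}).
\end{equation*}
\end{corollary}

\begin{corollary}[quantum to classical]\label{cor:qc}
Let $\alpha$ be a root of height two and $s=s_\alpha$. If $e(\w,\alpha^\vee)=0$ and $w_1\alpha>0$, then
\begin{equation*}
\langle\sigma_{w_1},\sigma_{w_2},\sigma_{w_3}\rangle_{\alpha^\vee}=|\chi(w_1,w_2s,w_3s)|-|\chi(w_1s,w_2s,w_3s)|.
\end{equation*}
\end{corollary}

For $G=PGL_n$ we shall also show that every $C_d(\w)$ is the degree of an explicit rational self-map of a torus of dimension $\binom{n-1}{2}$; see Theorem~\ref{thm:tau}.

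\subsubsection{Earlier work}

The tools are classical. Our Lax matrices are Higgs fields for the Hitchin system \cite{Hitchin} on a sphere with three punctures. Proposition~\ref{prop:finite} is a form of Laumon's theorem that a general bundle is very stable \cite{Laumon}. Proposition~\ref{prop:soliton} is a simple case of abelianisation \cite{Beauville,DG}, and its local part is the standard description of an unramified affine Springer fibre \cite{KL}. Izosimov \cite{Izosimov} showed how zonotopes arise from matrix polynomials with reducible spectral curve. Theorem~\ref{thm:main}(i) is the analogue of the functional equation for geometric Eisenstein series \cite{BG}. The proof of Theorem~\ref{thm:constants}(ii) uses the familiar count of critical points of a master function; see \cite{Huh}. It recovers the sign theorem of \cite{SSW}, which is the earlier result closest to Corollary~\ref{cor:mono}. Relations between Gromov-Witten invariants which involve simple reflections were found by Leung and Li \cite{LL}. We have not found Theorem~\ref{thm:main}(ii) or Corollary~\ref{cor:mono} in the literature.

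\subsection{Structure of the article}

\begin{description}
\item[Section 2] We parametrise the Lax matrices with linear spectrum and compute the effect of exchanging two eigenvalues.
\item[Section 3] We show that the Gaudin Hamiltonians define a finite flat map. This yields the partition function and its Weyl group symmetry.
\item[Section 4] We let two eigenvalues collide at a marked point and prove the main theorem.
\item[Section 5] We identify the two families of structure constants and derive the corollaries.
\item[Section 6] We give the determinant formula in type $A$ and work out examples.
\end{description}

\section{Lax matrices with linear spectrum}

\subsection{Borel subalgebras}

For a point $x$ of $X$ or $X^-$, let $\bb_x$ be the Lie algebra of its stabiliser and $\n_x$ the nilradical. If $x=gB$ or $x=gB^-$ and $\xi\in\bb_x$, we denote by $[\xi]_x\in\h$ the diagonal part of $\Ad(g^{-1})\xi$. We have $x\in\Omega_w(F)$ exactly when the pair $(x,F)$ is conjugate to $(B,w^{-1}B^-)$. In this case $\xi\mapsto[\xi]_x$ maps $\bb_x\cap\bb_F$ onto $\h$, and
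\begin{equation}
[\xi]_F=w[\xi]_x\qquad\text{for }\xi\in\bb_x\cap\bb_F. \label{diag}
\end{equation}
The kernel is $\n_x\cap\bb_F=\n_x\cap\n_F$. Under the identification $T^*_xX=\n_x$ given by the Killing form $(\cdot,\cdot)$, this kernel is the conormal space of $\Omega_w(F)$.

Let $I=(I_1,\dots,I_r)$ be the basic invariants of $\g$. Their degrees satisfy $m_i\ge2$ and $\sum m_i=N+r$. For $\xi\in\g$ and $h\in\h$ with $I(\xi)=I(h)$, set
\begin{equation*}
X(\xi,h)=\{x\in X:\ \xi\in\bb_x,\ [\xi]_x=h\}.
\end{equation*}
We need two standard facts, which hold equally for $X^-$.

\begin{itemize}
\item[(K1)] If $\xi$ is regular, then $dI_\xi$ is surjective with kernel $[\g,\xi]$ \cite{Kostant}. Over the regular elements, the map $(\xi,x)\mapsto(\xi,[\xi]_x)$ is an isomorphism from $\{(\xi,x):\xi\in\bb_x\}$ onto the scheme $\{(\xi,h):I(\xi)=I(h)\}$, being finite and birational with smooth target.
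\item[(K2)] Suppose that exactly one positive root $\beta$ vanishes on $h$, and let $e_\beta$ be a root vector. Then $h+ye_\beta$ is regular if and only if $y\neq0$. The set $X(h,h)$ is one orbit of the centraliser $M$ of $h$, and it is isomorphic to $\PP^1$.
\end{itemize}

\subsection{Eigenflags}

We regard polynomials of degree at most $k$ as sections of $\OO(k)$ on $\PP^1$. A Lax matrix is thus an element $L\in\g\otimes H^0(\OO(1))$. It is \emph{regular} if $L(z)$ is regular for every $z\in\PP^1$.

\begin{definition}
An element $\lambda\in\h\otimes H^0(\OO(1))$ is \emph{nodal} if the polynomials $\beta(\lambda(z))$, $\beta>0$, have degree one and pairwise distinct zeros $\zeta_\beta$. We call these zeros the \emph{nodes}. If in addition none of $z_1,z_2,z_3$ is a node, then $\lambda$ is \emph{admissible}. A Lax matrix has \emph{spectrum} $\lambda$ if $I(L(z))=I(\lambda(z))$ for all $z$.
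\end{definition}

Admissible spectra form a dense open set. Suppose that $L$ has nodal spectrum $\lambda$. Away from the nodes $L(z)$ is regular semisimple, so $X(L(z),\lambda(z))$ is a single point $f(z)$. The resulting map extends to a morphism $f:\PP^1\to X$, which we call the \emph{eigenflag} of $(L,\lambda)$. By continuity $f(z)\in X(L(z),\lambda(z))$ also holds at the nodes. The \emph{degree} of $(L,\lambda)$ is the degree of $f$.

\subsection{Soliton coordinates}

Fix a nodal $\lambda$ and a degree $d$. Let $U$ be the unipotent radical of $B$. Let $\mathcal{E}_0$ be the $T$-bundle on $\PP^1$ for which the line bundle attached to the character $-\beta$ has degree $\langle\beta,d\rangle$ for all roots $\beta$, and trivialise it over $\C$. For $y=(y_\beta)_{\beta>0}\in\C^N$ put
\begin{equation*}
u_\beta(z)=\exp\Big(-\frac{y_\beta\,e_\beta}{\beta(\lambda(z))}\Big),
\qquad\text{so that}\qquad \Ad(u_\beta)\lambda=\lambda+y_\beta e_\beta .
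\end{equation*}
Take the $B$-bundle induced from $\mathcal{E}_0$ and reglue it at each node $\zeta_\beta$ by the transition function $u_\beta$. This gives an algebraic family of $B$-bundles $\mathcal{E}_y$, and $\lambda$ extends to a regular section of $\operatorname{ad}(\mathcal{E}_y)\otimes\OO(1)$. Let $Y_d\subset\C^N$ be the open set on which the induced $G$-bundle is trivial. For $y\in Y_d$, a trivialisation turns this section into a Lax matrix of spectrum $\lambda$ and degree $d$. The torus $T$ acts on $Y_d$ through the characters $\beta$.

\begin{proposition}\label{prop:soliton}
\leavevmode
\begin{itemize}
\item[(i)] Every Lax matrix $L$ of spectrum $\lambda$ and degree $d$ arises in this way, and $L(\zeta_\beta)$ is regular if and only if $y_\beta\ne0$.
\item[(ii)] Those $L$ which fail to be regular at $k$ or more nodes form a set of dimension at most $3N-k$.
\end{itemize}
\end{proposition}

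\begin{proof}
Let $\mathcal{E}$ be the pull-back of the $B$-bundle $G\to X$ under the eigenflag. Then $\mathcal{E}/U\cong\mathcal{E}_0$, and $L$ is a section of $\operatorname{ad}(\mathcal{E})\otimes\OO(1)$ with diagonal part $\lambda$. Away from the nodes, the frames in which $L=\lambda$ form a reduction of $\mathcal{E}$ to $T$, which projects isomorphically onto $\mathcal{E}_0$.

Near $\zeta_\beta$ choose a frame of $\mathcal{E}$ lifting the trivialisation of $\mathcal{E}_0$. Conjugation by $\exp(c(z)e_\gamma)$ subtracts $c(z)\gamma(\lambda(z))$ from the $e_\gamma$-component of $L$, and otherwise changes only components of greater height. The function $\gamma(\lambda)$ is a unit at $\zeta_\beta$ for $\gamma\ne\beta$, and a local parameter for $\gamma=\beta$. By induction on the height we reach a frame in which $L=\lambda+y_\beta e_\beta$ with $y_\beta$ constant. This frame differs from the diagonalising one by $u_\beta$. Hence $\mathcal{E}\cong\mathcal{E}_y$, and (i) follows from (K2).

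The pairs consisting of a point of $Y_d$ with $k$ vanishing coordinates and a trivialisation form a variety of dimension at most $(N-k)+(2N+r)$. The group $T=\operatorname{Aut}\mathcal{E}_0$ acts freely on these pairs without changing $L$. This gives (ii).
\end{proof}

\subsection{Exchanging two eigenvalues}

A Lax matrix of spectrum $\lambda$ also has spectrum $v\lambda$ for every $v\in W$, but its eigenflag changes.

\begin{lemma}\label{lem:exchange}
Let $\alpha$ be a simple root and let $L$ have nodal spectrum $\lambda$. The degrees $d$ of $(L,\lambda)$ and $d'$ of $(L,s_\alpha\lambda)$ are related by
\begin{equation*}
d'=\begin{cases}s_\alpha d+\alpha^\vee,& L(\zeta_\alpha)\text{ regular},\\ s_\alpha d,&\text{else}.\end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
In a diagonalising frame the two eigenflags are $f=B$ and $f'=s_\alpha B$. They therefore have the same projection to $G/P_\alpha$, where $P_\alpha$ is the minimal parabolic subgroup, and they are two sections of one ruled surface. Thus $d'=d+k\alpha^\vee$ for some integer $k$. The self-intersection number of $f$ in this surface is $\langle\alpha,d\rangle$, so
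\begin{equation*}
f\cdot f'=\langle\alpha,d\rangle+k.
\end{equation*}
The sections can only meet where $\lambda(z)=s_\alpha\lambda(z)$, that is, at $\zeta_\alpha$. In the frame near $\zeta_\alpha$ used in the last proof we have $f=B$ and $f'=u_\alpha(z)s_\alpha B$. These sections meet once, transversally, if $y_\alpha\ne0$, and they are disjoint if $y_\alpha=0$.
\end{proof}

\section{The Gaudin Hamiltonians}\label{sec:ham}

From now on $F=(F_1,F_2,F_3)\in(X^-)^3$. We call $F$ \emph{very general} if it avoids countably many proper closed subsets. These may depend on finitely many spectra chosen beforehand.

\subsection{Transversality}

Let $\Gamma_d(\w)$ be the scheme of maps $f:\PP^1\to X$ of degree $d$ with $f(z_p)\in\Omega_{w_p}(F_p)$ for $p=1,2,3$. Such a map defines subbundles $\n_f\subset\bb_f\subset\g\otimes\OO$. Let $\mathcal{N}_f\subset\n_f(1)$ and $\mathcal{B}_f\subset\bb_f(1)$ be the subsheaves of sections whose value at each $z_p$ lies in $\bb_{F_p}$. Taking diagonal parts gives an exact sequence
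\begin{equation}
0\to\mathcal{N}_f\to\mathcal{B}_f\to\h\otimes\OO(1)\to0. \label{ses}
\end{equation}

\begin{lemma}\label{lem:trans}
Let $F$ be very general. For all $d$, $\w$ and $f\in\Gamma_d(\w)$ we have $H^0(\mathcal{N}_f)=0$ and $\dim H^1(\mathcal{N}_f)=e(\w,d)$.
\end{lemma}

\begin{proof}
Since $TX$ is globally generated, $H^1(f^*TX)=0$, and the space of all maps of degree $d$ is smooth of dimension $N+2|d|$. By Kleiman's theorem \cite{Kleiman} its evaluation map to $X^3$ is transverse to the product of the three cells. Let $\mathcal{T}_f\subset f^*TX$ be the subsheaf of sections which are tangent to $\Omega_{w_p}(F_p)$ at each $z_p$. Transversality means that $H^1(\mathcal{T}_f)=0$, and then $\dim H^0(\mathcal{T}_f)=e(\w,d)$.

The dual of $\mathcal{T}_f$ consists of the sections of $\n_f$ with at most simple poles at the $z_p$ and residues in the conormal spaces $\n_{f(z_p)}\cap\bb_{F_p}$. As $K_{\PP^1}(z_1+z_2+z_3)\cong\OO(1)$, we obtain $\mathcal{T}_f^\vee\otimes K_{\PP^1}\cong\mathcal{N}_f$. Serre duality completes the proof.
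\end{proof}

\subsection{Finiteness}

Let $\mathcal{L}_F$ be the vector space of Lax matrices with $L(z_p)\in\bb_{F_p}$ for $p=1,2,3$. Let $\mathcal{A}$ be the variety of tuples $(P_1,\dots,P_r;\mu_1,\mu_2,\mu_3)$ with
\begin{equation*}
P_i\in H^0(\OO(m_i)),\qquad \mu_p\in\h,\qquad P_i(z_p)=I_i(\mu_p).
\end{equation*}
By Lagrange interpolation, $\mathcal{A}$ is an affine space of dimension $3r+\sum(m_i-2)=N+2r$. The Hamiltonians define a map
\begin{equation*}
H_F:\mathcal{L}_F\to\mathcal{A},\qquad L\mapsto\big(I(L);\,[L(z_1)]_{F_1},[L(z_2)]_{F_2},[L(z_3)]_{F_3}\big),
\end{equation*}
whose coordinates are homogeneous polynomials of positive degree.

\begin{proposition}\label{prop:finite}
For very general $F$ the map $H_F$ is finite and flat.
\end{proposition}

\begin{proof}
Suppose that $H_F(L)=0$. Then $L$ is a nilpotent element of the split Lie algebra $\g\otimes\C(z)$. By the Jacobson-Morozov theorem it lies in the nilradical of a Borel subalgebra defined over $\C(z)$. This subalgebra gives a map $f:\PP^1\to X$, which belongs to some $\Gamma_d(\w)$, and $L\in H^0(\mathcal{N}_f)$. Lemma~\ref{lem:trans} shows that $L=0$.

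By homogeneity $H_F$ is finite. Since $\dim\mathcal{L}_F\ge2(2N+r)-3N=\dim\mathcal{A}$, it is a finite map between affine spaces of equal dimension, and hence flat.
\end{proof}

\subsection{The partition function}

\begin{definition}
The scheme of \emph{states} is the fibre
\begin{equation*}
\Sigma_F(\w,\lambda)=H_F^{-1}\big(I(\lambda);\,w_1\lambda(z_1),w_2\lambda(z_2),w_3\lambda(z_3)\big).
\end{equation*}
For admissible $\lambda$ and very general $F$, we let $C_d(\w)$ be the number of points $L$ of $\Sigma_F(\w,\lambda)$ such that $(L,\lambda)$ has degree $d$.
\end{definition}

By Proposition~\ref{prop:finite}, the schemes $\Sigma_F(\w,\lambda)$ form a finite flat family over the vector space of all $\lambda$. If $\lambda$ is admissible, then $\lambda(z_p)$ has trivial stabiliser in $W$. Thus (\ref{diag}) shows that the eigenflag of a state satisfies
\begin{equation}
f(z_p)\in\Omega_{w_p}(F_p),\qquad p=1,2,3. \label{incell}
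\end{equation}
Call an admissible $\lambda$ \emph{good} for $(F,\w)$ if all points of $\Sigma_F(\w,\lambda)$ are regular. This is a Zariski open condition on $\lambda$, because a finite map is closed.

\begin{proposition}\label{prop:count}
\leavevmode
\begin{itemize}
\item[(i)] Let $\lambda$ be admissible and $F$ very general. Then $\lambda$ is good, $\Sigma_F(\w,\lambda)$ is reduced, and $C_d(\w)$ depends neither on $F$ nor on $\lambda$.
\item[(ii)] For such an $F$ and every good $\lambda'$, the part of $\Sigma_F(\w,\lambda')$ of degree $d$ has length $C_d(\w)$.
\end{itemize}
\end{proposition}

\begin{proof}
By (K1), a Lax matrix of spectrum $\lambda$ is a state for exactly one triple $F$, and this triple depends algebraically on $L$. The non-regular Lax matrices of each degree form a set of dimension less than $3N$, by Proposition~\ref{prop:soliton}. They therefore do not occur for very general $F$.

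Let $S$ be the scheme of regular Lax matrices with $I(L)=I(\lambda)$. For $L\in S$, the differential $dI:\g\otimes\OO(1)\to\bigoplus\OO(m_i)$ is a surjection of vector bundles. Its kernel is the image of $\operatorname{ad}L:\g\otimes\OO\to\g\otimes\OO(1)$, so it is globally generated and has no $H^1$. Hence $dI$ is surjective on global sections, and $S$ is smooth of dimension
\begin{equation*}
2(2N+r)-\textstyle\sum(m_i+1)=3N.
\end{equation*}
By (K1), the eigenflags of a family of regular Lax matrices form an algebraic family of maps, so the degree is locally constant. The fibres of the map $S\to(X^-)^3$ are the regular parts of the schemes $\Sigma_F(\w,\lambda)$. By generic smoothness the general fibre is reduced. Its number of points of degree $d$ is the degree of the map on the corresponding union of components of $S$, and so does not depend on $F$.

Now fix $F$. The good spectra form a non-empty Zariski open, hence connected, subset of a vector space. Over it the states form a finite flat family on which the degree is locally constant. This proves (ii). Choosing $F$ very general for two admissible spectra at once, we obtain the independence of $\lambda$.
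\end{proof}

Thus the sum (\ref{Z}) is finite and well defined.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
It suffices to treat a simple reflection $s=s_\alpha$. Write $\w s=(w_1s,w_2s,w_3s)$. By definition $\Sigma_F(\w s,s\lambda)=\Sigma_F(\w,\lambda)$. For a regular state, Lemma~\ref{lem:exchange} gives $\rho^\vee-d'=s(\rho^\vee-d)$. Hence $Z(\w s)=sZ(\w)$.
\end{proof}

\section{Collision of eigenvalues and GKM theory}

We now prove Theorem~\ref{thm:main}(ii). The three marked points play the same role, so we consider the first. Choose $v\in W$ such that $v^{-1}\alpha$ is simple. By part (i), the assertion for $(\w,\alpha)$ is obtained from the assertion for $(\w v,v^{-1}\alpha)$ by applying $v$. We may therefore assume throughout this section that
\begin{equation*}
\alpha\text{ is simple},\qquad s=s_\alpha,\qquad \ell(w_1s)=\ell(w_1)+1.
\end{equation*}
Set $\widetilde{\w}=(w_1s,w_2,w_3)$.

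\subsection{The states at a collision}

Let $\lambda^\circ(z)=h+(z-z_1)h'$, where $h$ is general in $\ker\alpha$ and $h'$ is general in $\h$. This spectrum is nodal, with $\zeta_\alpha=z_1$, and no other node is a marked point. Since $sh=h$, we have an equality of schemes
\begin{equation}
\Sigma_F(\w,\lambda^\circ)=\Sigma_F(\widetilde{\w},\lambda^\circ)=:\Sigma^\circ. \label{same}
\end{equation}
We shall compare the two partition functions through this common fibre. For $L^\circ\in\Sigma^\circ$ let $f^\circ$ and $f'^\circ$ be the eigenflags for $\lambda^\circ$ and $s\lambda^\circ$, and let $d^\circ$ and $d'^\circ$ be their degrees.

\begin{lemma}\label{lem:dichotomy}
For very general $F$, every $L^\circ\in\Sigma^\circ$ is of one of two types.
\begin{itemize}
\item[(0)] $L^\circ$ is regular.
\item[(1)] $L^\circ$ is regular except at $z_1$, and both $f^\circ(z_1)$ and $f'^\circ(z_1)$ lie in $\Omega_{w_1}(F_1)$.
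\end{itemize}
\end{lemma}

\begin{proof}
We show that the pairs $(L^\circ,F)$ of any other kind form, in each degree, a set of dimension less than $3N$. By (K1) the flags $F_2$ and $F_3$ are determined by $L^\circ$. If $L^\circ(z_1)$ is regular, so is $F_1$, and Proposition~\ref{prop:soliton}(ii) excludes a failure of regularity at another node.

Suppose that $L^\circ(z_1)$ is not regular, so that $y_\alpha=0$. In the frame from the proof of Proposition~\ref{prop:soliton} we have
\begin{equation*}
L^\circ(z_1)=h,\qquad f^\circ(z_1)=B,\qquad f'^\circ(z_1)=sB.
\end{equation*}
By (K2) the possible flags $F_1$ form the line $Mw_1^{-1}B^-$. This adds one parameter. A failure of regularity at a second node would leave at most $(3N-2)+1$ parameters, so it does not occur. If $F_1$ were one of the two $T$-fixed points of the line, we would have at most $3N-1$ parameters, so this does not occur either.

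Since $w_1\alpha>0$, the stabilisers in $M$ of $B$ and of $w_1^{-1}B^-$ are opposite Borel subgroups of $M$. Therefore $x\in\Omega_{w_1}(F_1)$ whenever $x\in X(h,h)$ and $F_1\in Mw_1^{-1}B^-$ have different stabilisers in $M$. This applies to $x=B$ and $x=sB$, because $F_1$ is not fixed by $T$.
\end{proof}

\subsection{Separating the eigenvalues}

Fix a very general $F$. By Proposition~\ref{prop:count} there is a sequence $\lambda_\nu\to\lambda^\circ$ of spectra which are good for both $(F,\w)$ and $(F,\widetilde{\w})$.

\begin{proposition}\label{prop:jump}
Let $L_\nu$ be states of spectrum $\lambda_\nu$ and of a fixed degree $d$, converging to $L^\circ\in\Sigma^\circ$.
\begin{itemize}
\item[(i)] If $L_\nu\in\Sigma_F(\w,\lambda_\nu)$, then $d=d^\circ$.
\item[(ii)] If $L_\nu\in\Sigma_F(\widetilde{\w},\lambda_\nu)$, then $d=d^\circ$ when $L^\circ$ is of type (0), and $d=d^\circ+\alpha^\vee$ when it is of type (1).
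\end{itemize}
\end{proposition}

\begin{proof}
Let $f_\nu$ and $f_\nu'$ be the eigenflags of $L_\nu$ for $\lambda_\nu$ and $s\lambda_\nu$. As $L_\nu$ is regular, Lemma~\ref{lem:exchange} shows that $f_\nu'$ has degree $d'=sd+\alpha^\vee$.

The Chow variety of curves of a given class in $\PP^1\times X$ is compact. After passing to a subsequence, the graphs of the $f_\nu$ therefore converge to an effective cycle of the same class. This cycle is supported on the closed set
\begin{equation*}
\{(z,x):\ x\in X(L^\circ(z),\lambda^\circ(z))\}.
\end{equation*}
In type (0) this set is the graph of $f^\circ$, by (K1), and so $d=d^\circ$.

In type (1) it is the union of the graph of $f^\circ$ and of the line $X(L^\circ(z_1),h)$ in the fibre over $z_1$. Because $\alpha$ is simple, this line has class $\alpha^\vee$. Hence
\begin{equation*}
d=d^\circ+k\alpha^\vee\qquad\text{with }k\ge0.
\end{equation*}
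If $k=0$, the limit cycle is the graph of $f^\circ$, and then $f_\nu(z_1)\to f^\circ(z_1)$. In the same way $d'=d'^\circ+k'\alpha^\vee$ with $k'\ge0$, and $k'=0$ implies $f_\nu'(z_1)\to f'^\circ(z_1)$. Lemma~\ref{lem:exchange} gives $d'^\circ=sd^\circ$. Comparing with
\begin{equation*}
d'=sd+\alpha^\vee=sd^\circ+(1-k)\alpha^\vee
\end{equation*}
we find that
\begin{equation}
k+k'=1. \label{onebubble}
\end{equation}
So exactly one of the two eigenflags loses a line in the limit.

The Schubert conditions decide which one. By Lemma~\ref{lem:dichotomy}, both $f^\circ(z_1)$ and $f'^\circ(z_1)$ lie in $\Omega_{w_1}(F_1)$, and this cell does not meet the closure of the smaller cell $\Omega_{w_1s}(F_1)$.

In case (i) we have $L_\nu\in\Sigma_F(\w s,s\lambda_\nu)$, so $f_\nu'(z_1)\in\Omega_{w_1s}(F_1)$ by (\ref{incell}). These points cannot converge to $f'^\circ(z_1)$. Thus $k'\ne0$, and (\ref{onebubble}) gives $k=0$.

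In case (ii) we have $f_\nu(z_1)\in\Omega_{w_1s}(F_1)$. These points cannot converge to $f^\circ(z_1)$. Thus $k\neq0$, and (\ref{onebubble}) gives $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $m(L^\circ)$ be the length of $\Sigma^\circ$ at $L^\circ$, and set
\begin{equation*}
Z_j=\sum_{L^\circ\text{ of type }(j)}m(L^\circ)\,t^{\rho^\vee-d^\circ},\qquad j=0,1.
\end{equation*}
Both families of states are finite and flat, and by (\ref{same}) both have the fibre $\Sigma^\circ$ at $\lambda^\circ$. Choose small disjoint neighbourhoods of the points $L^\circ$. For large $\nu$, each of $\Sigma_F(\w,\lambda_\nu)$ and $\Sigma_F(\widetilde{\w},\lambda_\nu)$ lies in their union and has length $m(L^\circ)$ in the neighbourhood of $L^\circ$.

By Proposition~\ref{prop:count}(ii) these two schemes compute $Z(\w)$ and $Z(\widetilde{\w})$; in particular only finitely many degrees occur. Applying Proposition~\ref{prop:jump} to subsequences, we see that for large $\nu$ every state near $L^\circ$ has the degree stated there. Hence $Z(\w)=Z_0+Z_1$ and $Z(\widetilde{\w})=Z_0+t^{-\alpha^\vee}Z_1$.
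\end{proof}

\section{Identification of the structure constants}

\subsection{Gromov-Witten invariants}

Let $\lambda$ be admissible and $F$ very general. By (\ref{incell}), taking the eigenflag maps the states of degree $d$ to $\Gamma_d(\w)$. By (\ref{diag}), the fibre over $f$ is the set of sections of $\mathcal{B}_f$ which lift $\lambda$ in the sequence (\ref{ses}).

\begin{proof}[Proof of Theorem~\ref{thm:constants}, vanishing and part (i)]
If $e(\w,d)<0$, then $\Gamma_d(\w)$ is empty by Lemma~\ref{lem:trans}. If $e(\w,d)=0$, the same lemma shows that $\mathcal{N}_f$ has no cohomology, so $\lambda$ has exactly one lift for each $f$. Thus $C_d(\w)$ is the number of points of $\Gamma_d(\w)$. For general flags this number is the Gromov-Witten invariant \cite[Lemma 14]{FP}. Here it makes no difference whether we use the cells or their closures, since smaller cells give a negative expected dimension.
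\end{proof}

\subsection{The stable basis}

\begin{proof}[Proof of Theorem~\ref{thm:constants}(ii)]
Here $\Gamma=\Gamma_0(\w)$ is the transverse intersection of the three cells, of dimension $e=e(\w,0)$. Write
\begin{equation*}
\frac{L(z)}{\prod_p(z-z_p)}=\sum_p\frac{A_p}{z-z_p},\qquad
\frac{\lambda(z)}{\prod_p(z-z_p)}=\sum_p\frac{a_p}{z-z_p},
\end{equation*}
so that $\sum A_p=0$ and $\sum a_p=0$. A state of degree zero is the same as a point $x\in\Gamma$ together with elements
\begin{equation}
A_p\in\bb_x\cap\bb_{F_p},\qquad[A_p]_x=a_p, \label{residues}
\end{equation}
whose sum is zero. We first identify the states with the zeros of a one-form.

Over $\Omega_{w_p}(F_p)$ the $T$-bundle $G/U\to X$ has a section $\varphi_p$ which is equivariant for the unipotent group $\exp\n_{F_p}$. The ratios $\varphi_p/\varphi_1$ are maps $\Gamma\to T$. Set
\begin{equation*}
\eta=\sum_p\big(a_p,\,d\log(\varphi_p/\varphi_1)\big).
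\end{equation*}
A tangent vector $\xi\in T_x\Gamma$ is represented, for each $p$, by an element $\xi_p\in\n_{F_p}$. Then $\xi_p-\xi_1\in\bb_x$, and $d\log(\varphi_p/\varphi_1)$ takes the value $[\xi_p-\xi_1]_x$ on $\xi$. Choose any $A_p$ satisfying (\ref{residues}). Since $(A_p,\xi_p)=0$, we obtain
\begin{equation*}
\eta(\xi)=\sum_p(A_p,\xi_p-\xi_1)=-(A_1+A_2+A_3,\,\xi_1).
\end{equation*}
Thus $\eta$ vanishes at $x$ exactly when the covector $A_1+A_2+A_3\in\n_x$ is conormal to $\Gamma$. By transversality, the conormal bundle of $\Gamma$ is the direct sum of the three bundles $\n_x\cap\n_{F_p}$. So $\eta$ vanishes at $x$ exactly when the $A_p$ can be corrected to have sum zero, and the correction is then unique.

This construction defines a bijective morphism from the zero scheme of $\eta$ to the degree zero part of $\Sigma_F(\w,\lambda)$. It is a monomorphism, since $x$ is recovered from $L(z_1)$ by (K1). The target is reduced, so $\eta$ has exactly $C_0(\w)$ zeros, all of them simple.

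It remains to count these zeros. Take Bott-Samelson resolutions of the closures of the three cells, and let $\overline{\Gamma}$ be their fibre product over $X$. Apply Kleiman's theorem to all boundary strata. It shows that $\overline{\Gamma}$ is smooth and projective, and that $\partial=\overline{\Gamma}\setminus\Gamma$ is a normal crossing divisor whose components are pulled back from boundary divisors $D$ of the three resolutions.

Along a boundary divisor $D$ of the $p$th resolution, the section $\varphi_p$ has an order $\gamma_D$, which is a cocharacter of $T$ independent of $F$. We claim that $\gamma_D\ne0$. Otherwise $\varphi_p$ would extend over the general point of $D$. Its image is an orbit of a unipotent group in the quasi-affine variety $G/U$, and is therefore closed. The general point of $D$ would then map into the cell, which is impossible.

The form $\eta$ has logarithmic poles along $\partial$, with residues $(a_p,\gamma_D)$. By Proposition~\ref{prop:count} we may choose $\lambda$ so that none of these residues is zero. Then $\eta$, as a section of $\Omega^1_{\overline{\Gamma}}(\log\partial)$, has no zeros on $\partial$. The logarithmic Gauss-Bonnet formula gives
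\begin{equation*}
C_0(\w)=\int_{\overline{\Gamma}}c_e\big(\Omega^1_{\overline{\Gamma}}(\log\partial)\big)=(-1)^e\chi(\Gamma).\qedhere
\end{equation*}
\end{proof}

\subsection{Proofs of the corollaries}

Note that $C_d(\w)=0$ unless $d$ is a sum of positive coroots.

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
The Bruhat order is generated by the steps $w\to ws_\alpha$ with $\alpha>0$ and $w\alpha>0$. By (\ref{transport}), such a step keeps the degrees of the terms in $Z_0$ and raises those in $Z_1$ by $\alpha^\vee$. A degree can leave $D$ in this way, but cannot enter it. For the first inequality, let $D$ be the set of all $d\le0$ and use Theorem~\ref{thm:constants}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:denominator}]
By Theorem~\ref{thm:main}(i), every exponent $\mu$ of $Z(\w)$ satisfies $v\mu\le\rho^\vee$ for all $v\in W$. It therefore lies in the convex hull $\Pi$ of $W\rho^\vee$.

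Pairing $w$ with $ws_\alpha$ and using (\ref{transport}), we see that the alternating sum is divisible by $1-t^{-\alpha^\vee}$ for every $\alpha>0$. These elements are pairwise coprime, so the sum is divisible by $t^{\rho^\vee}\prod(1-t^{-\alpha^\vee})$. The Newton polytope of this product is $\Pi$, so the quotient is a constant. The constant is the coefficient of $t^{\rho^\vee}$. By Theorem~\ref{thm:constants}(ii) and additivity of the Euler characteristic, it equals
\begin{equation*}
(-1)^{N-\ell(w_2)-\ell(w_3)}\,\chi\big(\Omega_{w_2}(F_2)\cap\Omega_{w_3}(F_3)\big).
\end{equation*}
We may take $F_2=B^-$ and $F_3=w_0B^-$. The intersection then has one $T$-fixed point if $w_3=w_0w_2$, in which case the sign is positive, and it has none otherwise.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qc}]
Set $\widetilde{\w}=(w_1s,w_2,w_3)$. By (\ref{transport}),
\begin{equation*}
\sum_{k\in\mathbb{Z}}C_{k\alpha^\vee}(\w)=\sum_{k\in\mathbb{Z}}C_{k\alpha^\vee}(\widetilde{\w}).
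\end{equation*}
Since $\langle\alpha,\rho^\vee\rangle=2$, Theorem~\ref{thm:main}(i) gives $C_{k\alpha^\vee}(\w)=C_{(2-k)\alpha^\vee}(\w s)$, and likewise for $\widetilde{\w}$. Hence only $k=0,1,2$ contribute. The terms $C_0(\w)$, $C_0(\widetilde{\w})$ and $C_{\alpha^\vee}(\widetilde{\w})$ have negative expected dimension. What remains is
\begin{equation*}
C_{\alpha^\vee}(\w)+C_0(\w s)=C_0(\widetilde{\w}s),
\end{equation*}
and we conclude by Theorem~\ref{thm:constants}.
\end{proof}

\section{A determinant formula in type \textit{A}}

Let $G=PGL_n$. Adding a scalar polynomial to $L$ and $\lambda$ changes nothing, so we work with $\mathfrak{gl}_n$. A spectrum is then a list of linear polynomials $\lambda_1,\dots,\lambda_n$, and the node $\zeta_{ij}$ is the zero of $\lambda_i-\lambda_j$. For $d=\sum d_i\alpha_i^\vee$ set
\begin{equation}
k_i=n-i+d_{i-1}-d_i,\qquad d_0=d_n=0. \label{score}
\end{equation}
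We may write the monomial $t^{\rho^\vee-d}$ as $t_1^{k_1}\cdots t_n^{k_n}$. By Corollary~\ref{cor:denominator}, $C_d(\w)=0$ unless all $k_i\ge0$, which we now assume.

\subsection{Tau functions}

Consider the space of tuples $(\psi_1,\dots,\psi_n)$ of polynomials with $\deg\psi_i\le k_i$. It has dimension $\binom n2+n$. Let $y=(y_{ij})_{i<j}$ be non-zero numbers with $y_{1j}=1$, so that $y$ ranges over a torus of dimension $\binom{n-1}2$. Define linear forms
\begin{equation*}
\gamma_{ij}(\psi)=\psi_i(\zeta_{ij})-y_{ij}\,\psi_j(\zeta_{ij}),\qquad
\varepsilon_{p,a}(\psi)=\psi_{w_p^{-1}(a)}(z_p).
\end{equation*}
For non-negative integers with $a+b+c=n$, let $\tau_{abc}(y)$ be the determinant of the forms
\begin{equation*}
(\gamma_{ij})_{i<j},\qquad\varepsilon_{1,1},\dots,\varepsilon_{1,a},\qquad\varepsilon_{2,1},\dots,\varepsilon_{2,b},\qquad\varepsilon_{3,1},\dots,\varepsilon_{3,c}.
\end{equation*}
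It has degree at most one in each $y_{ij}$. For $a,b,c\ge1$ put
\begin{equation*}
R_{abc}=\frac{\tau_{a+1,b-1,c}\;\tau_{a,b+1,c-1}\;\tau_{a-1,b,c+1}}{\tau_{a+1,b,c-1}\;\tau_{a-1,b+1,c}\;\tau_{a,b-1,c+1}}.
\end{equation*}
Ratios of theta functions of this kind occur in Fock's solution of the inverse spectral problem for dimers \cite{Fock}. A related degree computation for maps to $\PP^1$ is due to Tevelev \cite{Tevelev}.

\begin{theorem}\label{thm:tau}
For general constants $x_{abc}$, the system $R_{abc}(y)=x_{abc}$ has exactly $C_d(\w)$ solutions at which none of the determinants $\tau$ vanishes.
\end{theorem}

\begin{proof}
Let $\mathcal{C}=\mathcal{C}_1\cup\dots\cup\mathcal{C}_n$ be the union of the graphs of the $\lambda_i$ in the total space of $\OO(1)$, with projection $\pi:\mathcal{C}\to\PP^1$. It is a nodal curve in which any two components meet once. A Lax matrix of spectrum $\lambda$ makes $\OO^n$ a module over $\pi_*\OO_{\mathcal{C}}$. This module is invertible exactly when every $L(z)$ has a cyclic vector, that is, when $L$ is regular. Thus conjugacy classes of regular Lax matrices correspond to line bundles $\mathcal{M}$ on $\mathcal{C}$ with $\pi_*\mathcal{M}$ trivial; compare \cite{Beauville}.

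The $i$th subbundle of the eigenflag is the direct image of the sheaf of sections supported on $\mathcal{C}_1\cup\dots\cup\mathcal{C}_i$. Its quotient by the preceding subbundle consists of the sections of $\mathcal{M}|_{\mathcal{C}_i}$ which vanish at the $n-i$ nodes shared with later components. This quotient has degree $d_{i-1}-d_i$, so $\mathcal{M}|_{\mathcal{C}_i}$ has the degree $k_i$ given by (\ref{score}).

The line bundles with these degrees are parametrised by the gluing constants $y$, and $H^0(\mathcal{M}_y)$ is the common kernel of the $\gamma_{ij}$. The bundle $\pi_*\mathcal{M}_y$ has degree zero. It is therefore trivial exactly when no non-zero section vanishes at $z_1$, which means $\tau_{n00}(y)\neq0$. In that case the forms $\varepsilon_{p,a}$ restrict to left eigenvectors of $L(z_p)$ on $H^0(\mathcal{M}_y)$. The unique triple $F$ for which $L$ is a state is then given by
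\begin{equation*}
F_p^a=\ker\varepsilon_{p,1}\cap\dots\cap\ker\varepsilon_{p,a}.
\end{equation*}
Up to a common non-zero factor, the $\tau_{abc}$ are the determinants of the restricted forms. So they are all non-zero exactly when the three flags are in general position, and the $R_{abc}$ are then their triple ratios. Triple ratios identify the $G$-orbits of such triples with the points of $(\C^*)^{\binom{n-1}2}$ \cite[Section 9]{FG}. Since such a triple has trivial stabiliser in $G$, the solutions $y$ correspond bijectively to the regular states of degree $d$ for the triple with ratios $x_{abc}$. Now apply Proposition~\ref{prop:count}.
\end{proof}

\subsection{Examples}

Let $n=3$, $(z_1,z_2,z_3)=(0,1,2)$ and $\lambda_i=iz-i^2$, so that $\zeta_{ij}=i+j$. There is one unknown $y=y_{23}$, and one ratio
\begin{equation*}
R=\frac{\tau_{201}\tau_{120}\tau_{012}}{\tau_{210}\tau_{021}\tau_{102}}.
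\end{equation*}

\begin{example}
For $\w=(213,321,321)$ and $d=(1,1)$ we have $k=(1,1,1)$. The determinants $\tau_{201}$ and $\tau_{210}$ are linear in $y$ with different zeros, and the other four are monomials which cancel in $R$. So $R$ has degree one. This agrees with the term $q_1q_2$ in the quantum product $\sigma_{213}*\sigma_{321}$.

For $\w=(123,123,123)$ and $d=0$ we have $k=(2,1,0)$, and $R$ is a constant multiple of
\begin{equation*}
\frac{(8y-5)(y-1)^2}{(6y-5)(3y-2)(8y-9)}.
\end{equation*}
Accordingly, the intersection of three general open cells has Euler characteristic $-3$.
\end{example}

\begin{example}
Keeping $w_2=w_3=123$, the same computation gives the following table.
\begin{equation*}
\begin{array}{c|l}
w_1&Z(w_1,123,123)\\ \hline
123&3t_1^2t_2\\
213&2t_1^2t_2+t_1t_2^2\\
132&2t_1^2t_2+t_1^2t_3\\
231&t_1^2t_2+t_1^2t_3+t_1t_2t_3\\
312&t_1^2t_2+t_1t_2^2+t_1t_2t_3\\
321&t_1^2t_2+2t_1t_2t_3
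\end{array}
\end{equation*}
Whenever the entries in positions $i<j$ are exchanged and the length goes up, some of the monomials have one factor $t_i$ replaced by $t_j$. This is (\ref{transport}). The coefficients of $t_1^2t_2$ decrease along the Bruhat order, and the alternating sum of the rows is zero. For the invariant in the previous example, Corollary~\ref{cor:qc} reads
\begin{equation*}
\langle\sigma_{213},\sigma_{321},\sigma_{321}\rangle_{(1,1)}=|\chi(213,123,123)|-|\chi(312,123,123)|=2-1.
\end{equation*}
\end{example}

\begin{remark}
Theorem~\ref{thm:main} connects the states of any two Schubert problems on $G/B$ by a chain of moves, each of which changes a degree by zero or by one coroot. A combinatorial labelling of the states for a single triple $\w$, together with a rule that decides at each move which labels belong to $Z_1$, would give a positive rule for all Gromov-Witten invariants and all stable basis constants at once. We do not know such a labelling.
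\end{remark}

\begin{thebibliography}{99}

\bibitem{AMSS} Aluffi, P., L. C. Mihalcea, J. Sch\"urmann and C. Su. ``Shadows of characteristic cycles, Verma modules, and positivity of Chern-Schwartz-MacPherson classes of Schubert cells.'' Duke Math. J. 172 (2023).

\bibitem{Beauville} Beauville, A. ``Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables.'' Acta Math. 164 (1990).

\bibitem{BG} Braverman, A. and D. Gaitsgory. ``Geometric Eisenstein series.'' Invent. Math. 150 (2002).

\bibitem{DG} Donagi, R. and D. Gaitsgory. ``The gerbe of Higgs bundles.'' Transform. Groups 7 (2002).

\bibitem{Fock} Fock, V. ``Inverse spectral problem for GK integrable system.'' arXiv:1503.00289.

\bibitem{FG} Fock, V. and A. Goncharov. ``Moduli spaces of local systems and higher Teichm\"uller theory.'' Publ. Math. IH\'ES 103 (2006).

\bibitem{FP} Fulton, W. and R. Pandharipande. ``Notes on stable maps and quantum cohomology.'' Proc. Sympos. Pure Math. 62, Part 2 (1997).

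\bibitem{GK} Gorbounov, V. and C. Korff. ``Equivariant quantum cohomology and Yang-Baxter algebras.'' arXiv:1402.2907.

\bibitem{GKM} Goresky, M., R. Kottwitz and R. MacPherson. ``Equivariant cohomology, Koszul duality, and the localization theorem.'' Invent. Math. 131 (1998).

\bibitem{Hitchin} Hitchin, N. ``Stable bundles and integrable systems.'' Duke Math. J. 54 (1987).

\bibitem{HY} Hodges, R. and H. Yin. ``The weight of three flags.'' arXiv:2612.45309.

\bibitem{Huh} Huh, J. ``The maximum likelihood degree of a very affine variety.'' Compos. Math. 149 (2013).

\bibitem{Izosimov} Izosimov, A. ``Matrix polynomials, generalized Jacobians, and graphical zonotopes.'' Preprint (2015).

\bibitem{KL} Kazhdan, D. and G. Lusztig. ``Fixed point varieties on affine flag manifolds.'' Israel J. Math. 62 (1988).

\bibitem{Kleiman} Kleiman, S. ``The transversality of a general translate.'' Compositio Math. 28 (1974).

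\bibitem{KZJ} Knutson, A. and P. Zinn-Justin. ``Schubert puzzles and integrability II: multiplying motivic Segre classes.'' Commun. Amer. Math. Soc. 6 (2026).

\bibitem{Kostant} Kostant, B. ``Lie group representations on polynomial rings.'' Amer. J. Math. 85 (1963).

\bibitem{KK} Kostant, B. and S. Kumar. ``$T$-equivariant $K$-theory of generalized flag varieties.'' J. Differential Geom. 32 (1990).

\bibitem{Lam} Lam, T. ``A combinatorial rule for Schubert multiplication.'' arXiv:2612.22673.

\bibitem{LS} Lam, T. and M. Shimozono. ``Quantum cohomology of $G/P$ and homology of affine Grassmannian.'' Acta Math. 204 (2010).

\bibitem{Laumon} Laumon, G. ``Un analogue global du c\^one nilpotent.'' Duke Math. J. 57 (1988).

\bibitem{LL} Leung, N. C. and C. Li. ``Classical aspects of quantum cohomology of generalized flag varieties.'' Int. Math. Res. Not. (2012).

\bibitem{MO} Maulik, D. and A. Okounkov. ``Quantum groups and quantum cohomology.'' Ast\'erisque 408 (2019).

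\bibitem{SSW} Sch\"urmann, J., C. Simpson and B. Wang. ``A new generic vanishing theorem on homogeneous varieties and the positivity conjecture for triple intersections of Schubert cells.'' Compos. Math. 161 (2025).

\bibitem{ST} Spink, H. and V. Tewari. ``A nonnegative formula for Schubert structure constants.'' arXiv:2612.18835.

\bibitem{Tevelev} Tevelev, J. ``Scattering amplitudes of stable curves.'' arXiv:2007.03831.

\bibitem{Woodward} Woodward, C. ``On D. Peterson's comparison formula for Gromov-Witten invariants of $G/P$.'' Proc. Amer. Math. Soc. 133 (2005).

\end{thebibliography}
\end{document}
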